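\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EX}{\mc{E}X}
\newcommand{\ncl}{\langle\!\langle \mc{R}\rangle\!\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Random Quotients of Free Products via Planar Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorems of Einstein, Krishna M S, Montee, Ng and Steenbock on random quotients of free products. Below density $1/2$ the factors embed and the quotient is hyperbolic relative to them, and above $1/2$ the quotient collapses. Below density $1/6$ the quotient is cubulated relative to the factors, and it is cubulated if they are. The proof uses only planar diagrams. Both cubulations come from a single direct argument, which needs neither hyperbolicity nor a boundary criterion.
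\end{abstract}

\maketitle

\section{Introduction}

In Gromov's density model one imposes about $(2k-1)^{d\ell}$ random relators of length $\ell$ on a free group of rank $k\geq2$, and lets $\ell$ tend to infinity. The resulting group is typically infinite and hyperbolic when $d<1/2$, and has at most two elements when $d>1/2$ \cite{Gro93,Oll04}. For $d<1/6$, Ollivier and Wise \cite{OW11} showed that it acts properly and cocompactly on a CAT(0) cube complex. Einstein, Krishna M S, Montee, Ng and Steenbock \cite{EKMNS} carried all three results over to quotients of free products. This paper gives a shorter and more elementary proof of their two main theorems.

\subsection{The free product density model}

\begin{defn}[\cite{EKMNS}]
Let $\mc G=(G_1,\dots,G_n)$, $n\geq2$, be nontrivial groups with fixed finite generating sets, other than the pair $(\Z/2\Z,\Z/2\Z)$. Put $G_*=G_1*\dots*G_n$, and fix $m\geq1$ and $0<d<1$. Let $B_i(m)$ consist of the elements of $G_i$ of word length between $1$ and $m$, and let $B=\bigsqcup_iB_i(m)$. A word over $B$ is \emph{reduced} if adjacent letters, or \emph{syllables}, come from different factors. Write $\mc S_\ell$ for the set of reduced words of length $\ell$ whose first and last syllables also come from different factors.

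Let $\mc R=(r_1,\dots,r_M)$ be $M=\lfloor|\mc S_\ell|^d\rfloor$ independent uniform elements of $\mc S_\ell$. The notation $G\sim\mc{FPD}(\mc G;d,m,\ell)$ means that $G=G_*/\ncl$. An event holds \emph{with overwhelming probability} if its probability tends to $1$ as $\ell\to\infty$.
\end{defn}

\begin{theorem}[{\cite[Theorem 1.2]{EKMNS}}]\label{T:half}
Let $G\sim\mc{FPD}(\mc G;d,m,\ell)$. The following hold with overwhelming probability.
\begin{enumerate}
\item If $d<1/2$, then each $G_i$ embeds in $G$, and $G$ is hyperbolic relative to $\{G_1,\dots,G_n\}$.
\item If $d>1/2$ and $n\geq3$, then $|G|\leq2$. If $d>1/2$ and $n=2$, then $G$ is a finite dihedral group for even $\ell$, and $G=G_*$ for odd $\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{EKMNS}, groups of order at most $2$ count as dihedral. If $n=2$ and $\ell$ is odd there are no relators. We exclude this case from the probabilistic estimates. The deterministic arguments cover it.
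\end{remark}

\subsection{Actions on CAT(0) cube complexes}

By a \emph{cubulation} of a group we mean a proper cocompact action on a CAT(0) cube complex. A group hyperbolic relative to $\{G_1,\dots,G_n\}$ is \emph{cubulated relative to} these subgroups if it has a cocompact action on a CAT(0) cube complex in which each $G_i$ stabilizes a cube, and each infinite cube stabilizer is conjugate to a finite index subgroup of some $G_i$.

\begin{theorem}[{\cite[Theorem 1.5]{EKMNS}}]\label{T:sixth}
Let $G\sim\mc{FPD}(\mc G;d,m,\ell)$ with $d<1/6$. With overwhelming probability, $G$ is cubulated relative to $\{G_1,\dots,G_n\}$, and $G$ is cubulated if every $G_i$ is cubulated.
\end{theorem}

Section 7 of \cite{EKMNS} also extends the relative statement to finer peripheral structures. That extension is not treated here.

The original proof establishes a cancellation bound for non-planar diagrams, and then applies local-to-global principles for isoperimetric inequalities and for quasigeodesics. It concludes by way of fineness, the Bowditch boundary, and the criteria of Einstein--Ng \cite{EN21}, Bergeron--Wise \cite{BW12} and Hruska--Wise \cite[Theorem 7.12]{HrW14}. We use none of these. Three arguments take their place.
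\begin{itemize}
\item The planar separator theorem turns a bound for small diagrams into the sharp bound for all diagrams, in a few lines.
\item To study a loop that runs through $2$-cells, we cut those cells along chords \emph{before} filling the loop. The resulting collared diagram is automatically planar and reduced. All the geometry of walls then follows from one statement, Proposition~\ref{P:gallery}.
\item An embedded triangle of walls bounds a diagram with at most five faces, which gives cocompactness directly. Stabilizers are found by minimizing a count of walls.
\end{itemize}
Besides the separator theorem, we quote only textbook tools: the Perron--Frobenius theorem, van Kampen's lemma, Sageev's construction, and basic convexity in cube complexes.

Several ingredients are borrowed, and are reproved here. Lemma~\ref{L:local} is the counting argument of Gromov and Ollivier \cite{Oll04}, written for pictures over free products (see \cite{How89}). Theorem~\ref{T:picture} is the analogue of the inequality of \cite{Oll07}. A reduction of large diagrams to bounded patterns also underlies OpenAI's recent construction of zero divisors, described in \cite{BLMM26}. We recall separators being used for that purpose there, and claim no novelty for the device. Antipodal walls are due to Wise \cite{Wis04}. Collared diagrams come from \cite{OW11}, and Lemma~\ref{L:deep}, Corollary~\ref{C:convex}(1), Lemma~\ref{L:bigon} and Proposition~\ref{P:cut} are versions of results in Sections 5, 8 and 9 of that paper. The blown-up complex and its two families of walls are due to Martin and Steenbock \cite{MS17}. From \cite{EKMNS} we take the word count, the choice of words in Section~\ref{S:big}, and the use of Helly's property inside a fiber.

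\subsection{Outline}

Section~\ref{S:pictures} proves the isoperimetric inequality, and Section~\ref{S:half} proves Theorem~\ref{T:half}. The rest of the paper is deterministic. We study chains of $2$-cells in Section~\ref{S:galleries} and walls in Section~\ref{S:walls}, and we prove Theorem~\ref{T:sixth} in Section~\ref{S:cubulate}.

\section{An isoperimetric inequality for pictures}\label{S:pictures}

A \emph{relator disk} for $r_j$ is a closed disk in the plane whose boundary is divided by $2\ell$ points, called \emph{ports}, into $2\ell$ \emph{corners}. Every second corner is blank, and the others carry the syllables of $r_j$ in counterclockwise order. The \emph{name} of a port consists of the index $j$, the place in $r_j$ of the adjacent syllable, and the end of that syllable at which the port lies. A disk for $r_j^{-1}$ is the mirror image, with the same names and with inverted syllables. The exponent is the \emph{sign} of the disk.

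\begin{defn}
A \emph{picture} consists of finitely many disjoint relator disks, together with disjoint arcs outside them that join some of the ports in pairs, subject to two conditions.
\begin{enumerate}
\item[(P1)] No arc joins two ports with the same name.
\item[(P2)] Each bounded, simply connected complementary region has at least two sides on arcs. If it has exactly two, then the rest of its boundary is two corners, which are both blank or carry mutually inverse syllables. Such a region is a \emph{bigon}.
\end{enumerate}
\end{defn}

The goal of this section is the following estimate.

\begin{theorem}\label{T:picture}
Let $\delta>d$. With overwhelming probability, for all $F$, every picture with $F$ disks has at most $2\delta\ell F$ arcs.
\end{theorem}

\subsection{Counting words}\label{S:words}

Join two elements of $B$ by an edge if they come from different factors, and let $A$ be the adjacency matrix of this graph. The graph is connected and has at least three vertices, so $A$ has spectral radius $\lambda>1$. Reduced words are walks in the graph, so there are $O(\lambda^t)$ of length $t$. If $n\geq3$ the graph contains a triangle, and by the Perron--Frobenius theorem every entry of $A^t$ is $\asymp\lambda^t$ for large $t$. If $n=2$ this holds for the diagonal entries when $t$ is even. In both cases $|\mc S_\ell|=\operatorname{tr}A^\ell\asymp\lambda^\ell$.

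\subsection{Counting bands}

Two arcs of a picture are \emph{parallel} if they bound a bigon. A \emph{band} is a class of the equivalence relation that this generates.

\begin{lemma}\label{L:bands}
A picture with $F$ disks has at most $3F$ bands.
\end{lemma}

\begin{proof}
Shrink each disk to a vertex and each band to an edge. This gives a plane graph with $F$ vertices, $e$ edges and $c$ components, say. It has $e-F+c$ bounded regions, of which at most $c$ are not simply connected. The others have at least three sides each, so $3(e-F)\leq2e$.
\end{proof}

\begin{lemma}\label{L:local}
Fix $K$ and $\eta>0$. With overwhelming probability, in every picture, any family of at most $K$ bands with ends on a set of $k\leq K$ disks contains at most $2(d+\eta)\ell k$ arcs.
\end{lemma}

\begin{proof}
The \emph{pattern} of such a family records the signs of the $k$ disks, which of them have equal indices, and the two intervals of ports joined by each band. It does not record the indices or the syllables. The number of patterns is polynomial in $\ell$.

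Fix a pattern. Let $\rho_1,\dots,\rho_q$ stand for its relators, one for each index, ordered so that their multiplicities satisfy $\mu_1\geq\dots\geq\mu_q$. Order the $q\ell$ syllable positions as in the word $\rho_1\cdots\rho_q$. A band with $a$ arcs contains at least $a/2-1$ non-blank bigons. Each of these equates the syllables in two positions, up to inversion.

If the band joins disks of opposite signs, it matches places by a translation of $\Z/\ell\Z$, and by (P1) no position is matched with itself. Otherwise it matches places by a reflection, which fixes at most two of them. So at least $a/2-3$ of its equations involve two distinct positions. Call the later position in such an equation \emph{forced}, and let $\kappa_j$ be the number of forced positions in $\rho_j$. A corner lies in at most one bigon, so the family has at most
\begin{equation}\label{E:arcs}
2\sum_j\mu_j\kappa_j+6K
\end{equation}
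arcs.

A tuple $(\rho_1,\dots,\rho_j)$ that satisfies the equations among its own positions is determined by its unforced syllables. These form a number of intervals bounded in terms of $K$, so there are $O(\lambda^{j\ell-\kappa_1-\dots-\kappa_j})$ such tuples. There are at most $M^j$ choices of distinct indices, and each yields a given tuple with probability $|\mc S_\ell|^{-j}$. Hence, for each $j$, the pattern occurs with probability $O(\lambda^{jd\ell-\kappa_1-\dots-\kappa_j})$. By a union bound, with overwhelming probability every pattern that occurs satisfies
\[
\kappa_1+\dots+\kappa_j\leq j(d+\eta/2)\ell\qquad(1\leq j\leq q).
\]
Multiply by $\mu_j-\mu_{j+1}\geq0$, where $\mu_{q+1}=0$, and sum over $j$. This gives $\sum_j\mu_j\kappa_j\leq(d+\eta/2)\ell k$, and the lemma follows from \eqref{E:arcs} for large $\ell$.
\end{proof}

\subsection{The proof of Theorem \ref{T:picture}}

We use the planar separator theorem of Lipton and Tarjan in the following form.

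\begin{theorem}[{\cite[Theorem 2]{LT80}}]\label{T:LT}
For each $\eta>0$ there is $K_0$ such that, from any planar graph with $F$ vertices, one can delete at most $\eta F$ vertices so that every remaining component has at most $K_0$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:picture}]
Put $\eta=(\delta-d)/3$, and view a picture as a planar graph of disks and bands. Delete every disk that carries more than $6/\eta$ ends of bands. By Lemma~\ref{L:bands} there are at most $\eta F$ of these. Delete at most $\eta F$ further disks by Theorem~\ref{T:LT}. Each remaining component has at most $K_0$ disks and at most $3K_0/\eta$ bands. By Lemma~\ref{L:local}, the components contain at most $2(d+\eta)\ell F$ arcs in total. At most $4\eta\ell F$ arcs end on deleted disks, and the sum is $2\delta\ell F$.
\end{proof}

\section{Relative hyperbolicity and the phase transition}\label{S:half}

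\subsection{Relative hyperbolicity}

We use Osin's definition \cite{Osi06}, which agrees with the other standard ones \cite{Hru10}. Once the factors embed, it is enough to show the following: a word $w$ over $\bigsqcup_i(G_i\setminus\{1\})$ that is trivial in $G$ equals, in $G_*$, a product of $O(|w|)$ conjugates of the $r_j^{\pm1}$.

\begin{proof}[Proof of Theorem~\ref{T:half}(1)]
Fix $d<\delta<1/2$, and assume the conclusion of Theorem~\ref{T:picture}. Let $Y$ be a star with $n$ edges, with a complex of fundamental group $G_i$ attached at the $i$th leaf, so that $\pi_1Y=G_*$. Represent a syllable from $G_i$ by a loop that runs out along the $i$th edge, around the $i$th complex, and back. This maps the boundary of each relator disk to $Y$, so that the ports are the preimages of the $n$ midpoints of the star's edges.

Let $F$ be the least number of conjugates needed for $w$. Equivalently, $F$ is least such that some map $f$ from a disk with $F$ holes to $Y$ reads $w$ on the outer boundary, the holes being relator disks. Make $f$ transverse to the midpoints. Their preimage consists of circles and arcs, and we keep the arcs that have both ends on holes. We claim that this is a picture.

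Suppose that an arc joins two ports with the same name. The two sides of the arc map to the two sides of a midpoint, so the two disks have opposite signs. A curve that closely surrounds the disks and the arc then maps, up to homotopy, to a loop followed by its inverse. Filling it in removes two holes. This contradicts minimality and proves (P1).

An unused port is joined to the outer boundary by a discarded arc. So the boundary of a bounded, simply connected region alternates between arcs and single corners, and it is null-homotopic in $Y$. Consecutive corners lie on the same side of a midpoint. Hence they are all blank, or they carry syllables of one factor $G_i$ whose product is trivial in $G_i$. There cannot be just one corner, because syllables are nontrivial and a blank corner joins different midpoints. This proves (P2).

At most $2|w|$ ports are unused, so $2\ell F\leq4\delta\ell F+2|w|$. That is,
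\[
(1-2\delta)\ell F\leq|w|.
\]
If $(1-2\delta)\ell>1$, then $|w|=1$ forces $F=0$, so the factors embed. The same inequality gives relative hyperbolicity.
\end{proof}

\subsection{Density above \texorpdfstring{$1/2$}{one half}}\label{S:big}

\begin{proof}[Proof of Theorem~\ref{T:half}(2)]
Let $u,u'$ be syllables from the same factor or, if $n\geq3$, reduced words $zxz$ and $zyz$. The set $V=\{v:uv\in\mc S_\ell\}$ is the same for $u'$ as for $u$, and $|V|\asymp\lambda^\ell$ by Section~\ref{S:words}. Put $h=\lfloor M/2\rfloor$. Let $Z$ count the pairs $(a,b)$ with $a\leq h<b\leq2h$ such that $r_a=uv$ and $r_b=u'v$ for some $v\in V$. Disjoint pairs are independent, so
\[
\mathbb EZ=\frac{h^2|V|}{|\mc S_\ell|^2}\asymp\lambda^{(2d-1)\ell},
\qquad
\Var Z\leq\mathbb EZ+\frac{2h^3|V|}{|\mc S_\ell|^3}\leq2\,\mathbb EZ.
\]
By Chebyshev's inequality $Z>0$ with overwhelming probability, and then $u=u'$ in $G$.

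Apply this to the finitely many pairs $u,u'$. All elements of the symmetric set $B_i(m)$ have the same image $a_i$ in $G$. So $a_i^2=1$, and the $a_i$ generate $G$. If $n\geq3$, the words of length three show that all the $a_i$ are equal. If $n=2$, any relator gives $(a_1a_2)^{\ell/2}=1$.
\end{proof}

\section{Diagrams and galleries at \texorpdfstring{$d<1/6$}{density below a sixth}}\label{S:galleries}

For the rest of the paper, fix $d<\delta<1/6$, assume the conclusion of Theorem~\ref{T:picture}, and take $\ell$ so large that
\begin{equation}\label{E:large}
6\delta\ell<\ell-3.
\end{equation}
Then $(1-2\delta)\ell>1$, so the factors embed in $G$.

Let $X$ be the following $2$-complex. It has a \emph{central vertex} for each $g\in G$, a \emph{factor vertex} for each coset $gG_i$, and an edge from $g$ to $gG_i$ for all $g$ and $i$. For each $g\in G$ and $j\leq M$ it has a $2\ell$-gon, attached along the path that starts at $g$ and spells $r_j$. We reserve the word \emph{cell} for these polygons. The graph $X^{(1)}$ is the quotient of the Bass--Serre tree of $G_*$ by the free action of $\ncl$, so $X$ is simply connected. The group $G$ acts freely on edges, and hence each edge lies on finitely many cells. Distances and geodesics in $X$ are taken in $X^{(1)}$.

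\begin{defn}
Let $\mc I$ be the bipartite graph that joins each cell of $X$ to each of its vertices. A \emph{gallery} is a path $x_0,c_1,x_1,\dots,c_k,x_k$ in $\mc I$ whose cells $c_j$ are distinct. The cell $c_j$ is \emph{straight} in the gallery if $x_{j-1}$ and $x_j$ are at least $\ell-3$ apart along $\partial c_j$, and \emph{bent} otherwise. Two cells are \emph{near} if they belong to a chain of at most five cells in which consecutive cells share an edge.
\end{defn}

This section proves the following proposition. Note that part (1) applies to closed galleries, with $\gamma$ trivial.

\begin{proposition}\label{P:gallery}\leavevmode
\begin{enumerate}
\item Suppose that a gallery has at most two bent cells, and that its ends are joined by a geodesic $\gamma$ with no edge in any of its cells. Then $\gamma$ is trivial and no cell of the gallery is straight.
\item If an embedded cycle in $\mc I$ has at most three bent cells, then any two of its cells are near.
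\end{enumerate}
\end{proposition}

\subsection{Disk diagrams}

A \emph{disk diagram} is a finite contractible planar $2$-complex with a combinatorial map to a given $2$-complex. It is \emph{reduced} if the map is locally injective away from the vertices. Van Kampen's lemma says that every null-homotopic closed edge path is the boundary path of a reduced disk diagram; see \cite[Section 2]{MW02}. An edge of a diagram is \emph{interior} if it has a face on both sides.

\begin{lemma}\label{L:diagram}
A reduced disk diagram in $X$ with $F$ faces has at most $2\delta\ell F$ interior edges. Moreover, the boundary of every cell of $X$ is embedded.
\end{lemma}

\begin{proof}
Draw a relator disk inside each face and an arc across each interior edge. Since $G$ acts freely on edges, reducedness gives (P1). The bounded regions correspond to the interior vertices of the diagram. None of these has valence one, as attaching paths do not backtrack. At a vertex of valence two, the corners are both blank, or they carry syllables of one factor that are inverse in $G$, and hence in that factor. So (P2) holds, and Theorem~\ref{T:picture} applies.

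A cell boundary that is not embedded contains a nontrivial closed path of length at most $\ell$ without backtracking. A reduced diagram for this path has $F\geq1$ faces and satisfies $2\ell F\leq4\delta\ell F+\ell$. This is impossible.
\end{proof}

Call a face \emph{deep} if at least $\ell-3$ of its edges are interior.

\begin{lemma}\label{L:deep}
If a reduced disk diagram in $X$ has $a\geq1$ deep faces and $p$ other faces, then $p>a$ and $p\geq3$.
\end{lemma}

\begin{proof}
Let $\alpha$ count the edges between two deep faces, and $\beta$ those between a deep face and a face that is not deep. Collapse each face that is not deep through one of its boundary edges. Lemma~\ref{L:diagram}, applied after and before this collapse, gives $\alpha\leq2\delta\ell a$ and $\alpha+\beta\leq2\delta\ell(a+p)$. By \eqref{E:large},
\[
a(\ell-3)\leq2\alpha+\beta\leq2\delta\ell(2a+p)<\tfrac13(\ell-3)(2a+p).
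\]
So $p>a$, which settles the case $a\geq2$. If $a=1$, then $\alpha=0$ because cells are embedded. Thus $\ell-3\leq\beta<\frac13(\ell-3)(1+p)$, and again $p\geq3$.
\end{proof}

\subsection{Cutting cells along chords}

\begin{proof}[Proof of Proposition~\ref{P:gallery}]
In (2), regard the cycle as a closed gallery and let $\gamma$ be trivial. Discard any cell $c_j$ with $x_{j-1}=x_j$. Cut each remaining $c_j$ into two pieces by a new edge, or \emph{chord}, from $x_{j-1}$ to $x_j$. The chords and $\gamma$ form a closed path in this subdivision of $X$. Let $D'$ be a reduced disk diagram for it.

The path uses no edge twice, so each boundary edge of $D'$ lies on a face. At the boundary chord of $c_j$ this face is one piece of $c_j$. Attach the other piece from outside, and call the union of the two a \emph{collar face}. Every other chord in $D'$ is interior, and by reducedness it lies between the two different pieces of a cell. Erasing all chords therefore leaves a reduced disk diagram $D$ in $X$.

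If $c_j$ is straight, the inner piece of its collar face has at least $\ell-3$ edges besides the chord. None of them lies on $\gamma$, so this face is deep. A face outside the collar has all its boundary edges on $\gamma$. There are at most $\ell$ of these, because a cell has diameter at most $\ell$, so this face is deep too. Thus only the collar faces of bent cells can fail to be deep.

In (1), Lemma~\ref{L:deep} now shows that $D$ has no deep face. So no cell is straight. Also $\gamma$ has no edge, since such an edge would lie on a face outside the collar.

In (2), Lemma~\ref{L:deep} shows that $D$ has at most five faces. The boundary path of $D'$ is embedded, so $D'$ is a topological disk. Hence any two faces of $D$ are connected through interior edges.
\end{proof}

A subgraph of $X^{(1)}$ is \emph{convex} if it contains every geodesic between two of its vertices. We now identify cells with their boundaries.

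\begin{cor}\label{C:convex}\leavevmode
\begin{enumerate}
\item Every cell is convex, and so is the union of the cells of a gallery with no bent cell. In particular, the intersection of two cells is connected or empty.
\item If $c',c''$ are cells different from $c$, then fewer than $\ell$ edges of $c$ lie in $c'\cup c''$.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) fails, then some nontrivial geodesic has no edge in the given cells and joins a vertex of $c_i$ to a vertex of $c_j$, with $i\leq j$. The gallery between these vertices through $c_i,\dots,c_j$ contradicts Proposition~\ref{P:gallery}(1).

If (2) fails, then by (1) there are edge-disjoint paths in $c\cap c'$ and $c\cap c''$, one of them possibly empty, of total length $\ell$. Glue copies of $c'$ and $c''$ to a copy of $c$ along the nonempty ones. The result is a reduced disk diagram with at most three faces and $\ell>6\delta\ell$ interior edges, contrary to Lemma~\ref{L:diagram}.
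\end{proof}

\section{Preparing to cubulate}\label{S:walls}

\subsection{A model space and its walls}

We prove the two assertions of Theorem~\ref{T:sixth} together. In the \emph{relative case}, let $Q_i$ be a Cayley $2$-complex of $G_i$ on its finite generating set. In the \emph{cubical case}, let $Q_i$ be a CAT(0) cube complex with a proper cocompact action of $G_i$. Fix a vertex $q_i\in Q_i$ and, for each $s\in B_i(m)$, a geodesic edge path from $q_i$ to $sq_i$. In the cubical case we subdivide $Q_i$ cubically, so that these paths have even length.

Build $\EX$ from $X$ by replacing each factor vertex $v=gG_i$ with the \emph{fiber} $Q_v=gQ_i\subset G\times_{G_i}Q_i$. The edge from $g$ to $gG_i$ now ends at $gq_i$, and the boundary of each cell is closed up with translates of the chosen paths. Collapsing the simply connected fibers recovers $X$, so $\EX$ is simply connected. Its $1$-skeleton is locally finite and has finitely many $G$-orbits of vertices.

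Put one \emph{primary mark} on each edge of $X$. In the cubical case, also put one \emph{secondary mark} on each fiber edge and $N$ secondary marks on each edge of $X$. Here $N\geq2$ is an upper bound for the number of fiber edges on a cell. Each cell has an even number of marks of each kind. Two marks are \emph{partners} in a cell if they are of the same kind and are opposite in the cyclic order of the marks of that kind.

\begin{defn}
A \emph{wall} is an equivalence class of marks, under the relation generated by being partners in a cell and by lying on opposite edges of a square in a fiber. A \emph{node} of a wall is either one of its marks on an edge of $X$, or a hyperplane of a fiber $Q_v$ whose marks belong to it. The \emph{position} of the node is a vertex of $X$, namely the central endpoint of the edge in the first case, and $v$ in the second.
\end{defn}

A wall has an even number of marks on the boundary of every $2$-cell of $\EX$. So it defines a cocycle modulo $2$, which is a coboundary. In other words, the wall divides the vertices of $\EX$ into two \emph{sides}, and a path changes side exactly when it passes an odd number of the wall's marks. A primary wall has no marks in the fibers. We therefore also view it as a set of edges of $X$ that divides the vertices of $X$.

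\subsection{Walls are trees}

\begin{lemma}\label{L:tree}
The nodes of a wall $W$ have distinct positions, and $W$ has at most one pair of partners in each cell. Joining each cell marked by $W$ to the positions of its two nodes defines a tree $T_W\subset\mc I$. Along an embedded path in $T_W$, every interior cell is straight and non-consecutive cells are disjoint in $X$.
\end{lemma}

\begin{proof}
Consider secondary partners in a cell with $t\leq N$ fiber edges. Each of the two arcs between them contains $\ell N+t/2-1$ secondary marks, of which at least $(\ell-1)N$ are on edges of $X$. So each arc contains at least $\ell-3$ whole edges of $X$. This also holds for primary partners. Hence the positions of partners are at least $\ell-3$ apart along the cell.

Let $T$ be the connected bipartite graph whose vertices are the nodes of $W$ and the pairs of partners of $W$ in the various cells, each pair being joined to its two nodes. A cell meets a fiber in at most one geodesic, so a node has at most one mark on a given cell. Thus the natural map $T\to\mc I$ is locally injective.

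Suppose that a path in $T$ without backtracking passes through cells $c_1,\dots,c_k$, where $k\geq3$ and $c_1\cap c_k\neq\emptyset$. Take $k$ minimal. Then the cells are distinct, except that possibly $c_1=c_k$. Close up the path at this cell if $c_1=c_k$, and otherwise at a vertex of $c_1\cap c_k$. We obtain a closed gallery in which $c_2$ is straight and at most two cells are bent. This contradicts Proposition~\ref{P:gallery}(1).

So along any path in $T$ without backtracking, non-consecutive cells are disjoint, and in particular all cells are distinct. A nontrivial such path between nodes is therefore a gallery of straight cells. By Proposition~\ref{P:gallery}(1) it is not closed in $\mc I$. Hence $T$ is a tree and embeds in $\mc I$.
\end{proof}

In particular, a wall has at most one mark on each edge, so both its sides are nonempty. It also meets each fiber in at most one hyperplane.

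\begin{lemma}\label{L:bigon}
If $a$ and $b$ are vertices of both $T_W$ and $T_{W'}$, then the paths from $a$ to $b$ in the two trees pass through the same cells in the same order.
\end{lemma}

\begin{proof}
Let $a'$ be the first vertex after $a$ on the first path that also lies on the second. The two subpaths from $a$ to $a'$ are the same edge, or they form an embedded cycle in which only $a$ and $a'$ can be bent. By Proposition~\ref{P:gallery}(1), neither subpath has a cell in its interior. Now repeat the argument from $a'$.
\end{proof}

\begin{lemma}\label{L:finite}
A primary wall has only finitely many edges in any bounded subset of $X$.
\end{lemma}

\begin{proof}
Suppose that two edges of the wall $W$ are joined in $T_W$ through $k$ cells. A geodesic between them stays in these cells, by Corollary~\ref{C:convex}(1). Non-consecutive cells are disjoint, so the geodesic has length at least $k-2$. Finally, $T_W$ is locally finite, because each edge lies on finitely many cells.
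\end{proof}

\subsection{Cutting geodesics with walls}

Write $\#(x,y)$ for the number of primary walls that separate the vertices $x$ and $y$ of $X$.

\begin{proposition}\label{P:cut}
For all vertices $x,y$ of $X$ we have $\#(x,y)\geq\dist(x,y)/2\ell$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a geodesic from $x$ to $y$, and write $[e,e']$ for its subpath with first edge $e$ and last edge $e'$. An edge $e$ of $\gamma$ \emph{returns forward} if its primary wall $W_e$ contains a later edge of $\gamma$, and \emph{returns backward} if $W_e$ contains an earlier one. If $e$ does neither, then $W_e$ meets $\gamma$ once and separates $x$ from $y$. So it suffices to find such an edge fewer than $\ell$ steps from any given edge $e$. By symmetry we may assume that $e$ returns forward, say to $e'$.

Let $c_1,\dots,c_k$ be the cells on the path from $e$ to $e'$ in $T_{W_e}$. Their union contains $[e,e']$, by convexity. Write $\bar f$ for the edge opposite to $f$ in $c_1$. Since cells are convex, $\gamma$ never contains two opposite edges of a cell. Thus $k\geq2$, and $e'$ is not in $c_1$. By Corollary~\ref{C:convex}, $c_1\cap c_2$ is a path with fewer than $\ell$ edges. It contains $\bar e$, so it is disjoint from $e$. As $c_1$ is disjoint from $c_3,\dots,c_k$, the geodesic follows $c_1$ from $e$ until it first reaches $c_2$, say at the end of the edge $a$. Therefore:
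\begin{itemize}
\item[$(*)$] the $\ell$ consecutive edges of $c_1$ that begin with $[e,a]$ consist of $[e,a]$, which has no edge in $c_2$, followed by edges of $c_2$.
\end{itemize}

\emph{Claim. If $f$ is an edge of $[e,a]$ and $\bar f$ is not in $c_2$, then $f$ does not return forward.}

Suppose that $f$ returns forward to $f'$. If $f'$ lies in $[e,e']$, then it lies in some $c_i$. Here $i\geq2$, because $f'\neq\bar f$. Otherwise $e'$ lies in $[f,f']$, and so by convexity in a cell of $T_{W_f}$. In both cases we have found a cell common to $T_{W_e}$ and $T_{W_f}$, and the path to it from $c_1$ in $T_{W_e}$ has $c_2$ as its second cell. By Lemma~\ref{L:bigon} the same is true in $T_{W_f}$. So $c_2$ contains $f$ or $\bar f$. This contradiction proves the claim.

The path $c_1\cap c_2$ touches $a$, so it is too short to contain $\bar a$. Hence $a$ does not return forward, and we are done unless $a$ returns backward. In that case, apply $(*)$ to $a$ and the reversed geodesic. This gives distinct cells $b_1,b_2$ and a subpath $[u,a]$ of $\gamma$, such that $\ell$ consecutive edges of $b_1$ consist of $[u,a]$ and edges of $b_2$.

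One of $[u,a]$ and $[e,a]$ contains the other. So $\ell$ edges of $c_1$ lie in $b_1\cup c_2$, or $\ell$ edges of $b_1$ lie in $c_1\cup b_2$. By Corollary~\ref{C:convex}(2), this forces $b_1=c_1$. By the same corollary, one of the $\ell$ pairs of opposite edges of $c_1$ has neither edge in $c_2\cup b_2$. Each of $[e,a]$ and $[u,a]$ then contains an edge of this pair. It is the same edge $f$, since $\gamma$ cannot contain both. By the claim, applied in both directions, $f$ returns neither forward nor backward.
\end{proof}

\section{Cubulating}\label{S:cubulate}

Two partitions of a set into two sides \emph{cross} if each side of one meets each side of the other. We use Sageev's construction in the following form.

\begin{theorem}[\cite{Sag95,Nic04,CN05}; see also {\cite[Lemma 7.2]{HrW14}}]\label{T:sageev}
Let $G$ act on a set $V$ and preserve a set of partitions of $V$ into two nonempty sides, only finitely many of which separate any two given points. Then $G$ acts on a CAT(0) cube complex $C$ with the following properties.
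\begin{enumerate}
\item Each vertex of $C$ is a choice of one side of every partition. For $x\in V$, the choice $\sigma_x$ of the sides containing $x$ is a vertex.
\item The distance between two vertices in $C^{(1)}$ is the number of partitions on which they differ.
\item If there are finitely many orbits of finite families of pairwise crossing partitions, then the action is cocompact.
\end{enumerate}
\end{theorem}

Let $C$ be the cube complex obtained from the partitions of $\EX^{(0)}$ by the walls. We show that it is the complex required by Theorem~\ref{T:sixth}.

\subsection{Cocompactness}

\begin{lemma}\label{L:cross}
Crossing walls $W,W'$ have marks on a common cell or on a common square of a fiber. In particular, $T_W\cap T_{W'}\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. If some edge is marked by both, then it lies on no cell or square. Each wall is then a single mark on this edge, and the two partitions are equal.

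Otherwise, the edges, cells and squares marked by $W$ form a connected set with no mark of $W'$. Its vertices lie in one side $H'$ of $W'$. Likewise, the edges marked by $W'$ have their ends in one side $H$ of $W$. Then no edge leaves $H\cup H'$, so $H\cup H'=\EX^{(0)}$. In neither case do the walls cross.
\end{proof}

\begin{proposition}\label{P:cocompact}
The action of $G$ on $C$ is cocompact.
\end{proposition}

\begin{proof}
Let $W_0,\dots,W_k$ be pairwise crossing walls, with trees $T_0,\dots,T_k$. We show that they all have marks in one ball of $\EX^{(1)}$ of bounded radius, where ``bounded'' means independently of the family. This suffices, since $\EX^{(1)}$ is locally finite and has finitely many orbits of vertices. Note that the union of two near cells has bounded diameter in $\EX^{(1)}$.

Let $U_i$ be the smallest subtree of $T_0$ that contains $T_0\cap T_i$. It is nonempty by Lemma~\ref{L:cross}, and all its cells belong to $T_i$ by Lemma~\ref{L:bigon}.

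\emph{Case 1: some $U_i$ and $U_j$ are disjoint.} Let $\varepsilon$ be an edge of $T_0$ that separates them, and let $c$ be the end of $\varepsilon$ that is a cell. Take a shortest path in $T_0$ from $T_i$ to $T_j$. It contains $\varepsilon$, and has ends $a\in T_i\setminus T_j$ and $b\in T_j\setminus T_i$. Continue from $b$ inside $T_j$ to a nearest vertex $y$ of $T_i$, and return to $a$ inside $T_i$. This is an embedded cycle in which only $a$, $b$ and $y$ can be bent. By Proposition~\ref{P:gallery}(2), $c$ is near a cell of $T_i$ and near a cell of $T_j$.

Every $U_h$ either contains $\varepsilon$, or is separated by $\varepsilon$ from one of $U_i$ and $U_j$. In the second case the same argument applies to that pair. So $c$ is equal or near to a cell of every $T_h$, as required.

\emph{Case 2: the $U_i$ intersect pairwise.} Being subtrees of a tree, they have a common vertex $v$. If $v$ is a cell, then every $W_i$ marks it. Otherwise, each $T_i$ contains $v$ or a cell through $v$. Indeed, if $v\notin T_i$, then $v$ has a neighbor in $U_i$. If $v$ is a central vertex, this finishes the proof.

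Suppose then that $v$ is a factor vertex. Since $v\in T_0$, we are in the cubical case. If $v\in T_i$, let $A_i\subset Q_v$ be the carrier of the hyperplane of $W_i$. If not, choose a cell of $T_i$ through $v$, let $A_i$ be a vertex of this cell in $Q_v$, and enlarge $T_i$ by the edge of $\mc I$ from this cell to $v$.

We claim that the $A_i$ are pairwise at bounded distance. If $W_i$ and $W_j$ mark a common square of $Q_v$, then $A_i$ meets $A_j$. Otherwise, by Lemma~\ref{L:cross}, their trees share a vertex $b\neq v$. Let $c$ and $c'$ be the first cells on the paths from $v$ to $b$ in $T_i$ and $T_j$. They meet $A_i$ and $A_j$ respectively. If $c\neq c'$, follow the first path until it meets the second again, and return along the second. This is an embedded cycle in which only $c$, $c'$ and the meeting point can be bent. So $c$ and $c'$ are near, and the claim holds in $\EX^{(1)}$. It also holds in the metric of $Q_v$, because $\EX^{(1)}$ is locally finite and $\Stab(v)$ acts cocompactly on $Q_v$.

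In a CAT(0) cube complex, the union of the cubes that meet a convex subcomplex is convex, and finitely many pairwise intersecting convex subcomplexes have a common vertex \cite[Section 13]{HaW08}. Thicken each $A_i$ in this way a bounded number of times, so that the results intersect pairwise. As $Q_v$ is finite dimensional, a common vertex is at bounded distance from every $A_i$, and hence from a mark of every $W_i$.
\end{proof}

\subsection{Stabilizers and properness}

\begin{lemma}\label{L:fix}
If an infinite subgroup $H\leq G$ fixes a vertex $\sigma$ of $C$, then a finite index subgroup of $H$ fixes a factor vertex of $X$.
\end{lemma}

\begin{proof}
For a vertex $x$ of $X$, let $\phi(x)$ be the number of primary walls for which $\sigma$ chooses the side not containing $x$. This number is finite. The set $\Omega$ of vertices that minimize $\phi$ is $H$-invariant. It is bounded by Proposition~\ref{P:cut}, since $\#(x,y)\leq\phi(x)+\phi(y)$.

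Suppose that $\Omega$ is infinite. In a rooted geodesic spanning tree of $X^{(1)}$, the paths from the root to $\Omega$ form an infinite tree of bounded depth. This tree has a vertex $v$ of infinite valence. So infinitely many vertices $x\in\Omega\setminus\{v\}$ are joined to $v$ by edge-disjoint paths of bounded length. By Lemma~\ref{L:finite}, one of these paths misses all the walls counted by $\phi(v)$. For its endpoint $x$, Proposition~\ref{P:cut} gives
\[
\phi(x)=\phi(v)+\#(v,x)>\phi(v),
\]
which is a contradiction.

Hence $\Omega$ is finite, and a finite index subgroup of $H$ fixes a vertex of $\Omega$. This is a factor vertex, as central vertices have trivial stabilizers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sixth}]
The standing assumptions of Section~\ref{S:galleries} hold with overwhelming probability. The group $G$ is relatively hyperbolic by Theorem~\ref{T:half}(1), and it acts cocompactly on $C$ by Proposition~\ref{P:cocompact}. Suppose that a cube of $C$ has infinite stabilizer. By Lemma~\ref{L:fix}, some infinite subgroup $H$ fixes every vertex of this cube and also a factor vertex $v$ of $X$.

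Consider the cubical case. Each hyperplane of $Q_v$ belongs to a wall that meets $Q_v$ in no other hyperplane. So $q\mapsto\sigma_q$ is an $H$-equivariant map from the vertices of $Q_v$ to $C$ that does not decrease distances. Since $H$ has bounded orbits in $C$, it has bounded orbits in $Q_v$. This contradicts the properness of the action of $\Stab(v)$ on $Q_v$. Thus all cube stabilizers are finite, and the cocompact action on $C$ is proper.

Consider the relative case. All walls are primary, so every vertex $x$ of $X$ defines a vertex $\sigma_x$ of $C$. The map $x\mapsto\sigma_x$ is equivariant, and it is injective by Proposition~\ref{P:cut}. Hence $\Stab(\sigma_x)=\Stab(x)$, and in particular each $G_i$ fixes a vertex of $C$. Suppose that a vertex $\sigma$ of our cube differs from $\sigma_v$. Then $H$ permutes the finitely many walls on which they differ. It therefore permutes those edges of these walls that are closest to $v$, and these form a finite nonempty set by Lemma~\ref{L:finite}. This is impossible, because $H$ is infinite and acts freely on edges. So the cube is the vertex $\sigma_v$, and its stabilizer is a conjugate of some $G_i$.
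\end{proof}

\end{document}
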